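\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal{G}^{\rm SSP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Scl}{\overline{\mathcal{S}}}
\newcommand{\Szb}{\overline{\mathcal{S}_0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trans}{^\top}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The strong spectral property for unicyclic graphs}
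\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15A18, 15A29}
\keywords{Inverse eigenvalue problem; Strong spectral property; Unicyclic graph; Jacobi matrix}

\begin{abstract}
A graph is in $\GG$ if all symmetric matrices with its pattern have the strong spectral property. We extend the characterisation of trees in $\GG$ to all cacti that have at most two leaves or no cycle longer than four. We also show that a unicyclic graph in $\GG$ of order $n$, with girth at least four and at least two leaves, has a pendant path on at least $n/2-1$ vertices.
\end{abstract}
\maketitle

\section{Introduction}

For a simple graph $G$ on $n$ vertices, $\cS(G)$ denotes the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries lie exactly on the edges of $G$. The inverse eigenvalue problem of a graph asks which spectra occur in $\cS(G)$. Much recent progress on it rests on the strong spectral property, which carries a spectrum from a graph to its supergraphs. It is therefore useful to know the sparse graphs whose matrices all have this property. For trees the answer is known. This paper treats graphs with a cycle of arbitrary length.

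\subsection{The class $\GG$}

A symmetric matrix $A$ has the \emph{strong spectral property} (the SSP) if no nonzero symmetric $X$ satisfies
\begin{equation}\label{ssp}
A\circ X=I\circ X=0\quad\text{and}\quad [A,X]=AX-XA=0,
\end{equation}
where $\circ$ is the entrywise product \cite{BFH}. Lin, Oblak and \v{S}migoc \cite{LOS} introduced the class $\GG$ of graphs $G$ such that every matrix in $\cS(G)$ has the SSP, and raised the problem of finding its unicyclic members.

A \emph{cactus} is a connected graph in which each edge lies on at most one cycle. A \emph{sun} is a cycle with pendant paths, called \emph{tails}, attached at distinct vertices, and a \emph{tadpole} is a sun with one tail. The following results are known.
\begin{itemize}
\item A tree is in $\GG$ if and only if it has at most three leaves \cite[Theorem~4.3]{LOS}.
\item A cactus in $\GG$ has at most one cycle \cite{ACF}. A unicyclic graph in $\GG$ is a sun, and is not a cycle of length at least four \cite[Corollary~2.9, Example~2.1]{LOS}.
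\item Every sun of girth three is in $\GG$. So is every tadpole of girth at most five, but not every tadpole of girth six. These results, due to Koljan\v{c}i\'c and Oblak \cite{KO}, are the closest to ours.
\end{itemize}

In the characterisations for trees and for girth three, the lengths of the pendant paths play no role. We show that from girth four onwards they are decisive. A tadpole of girth $m$ with a tail on $\ell$ vertices is in $\GG$ if and only if $m\le 2\ell+3$. A sun of girth $m\ge4$ with tails on $\ell_1\ge\dots\ge\ell_r$ vertices, $r\ge2$, can be in $\GG$ only if
\begin{equation}\label{dom}
\ell_1\ge \ell_2+\dots+\ell_r+m-2 .
\end{equation}
This condition is also sufficient for two tails that are not attached at antipodal vertices, and for three tails with $\ell_3\ge m-4$.

Section~\ref{sec:not} constructs matrices without the SSP and proves that \eqref{dom} is necessary. Section~\ref{sec:local} develops the tools for sufficiency. The characterisations are proved in Section~\ref{sec:main}. Section~\ref{sec:further} gives examples and lists the cases that remain open.

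Several ingredients are borrowed. Spectral coordinates on a path, triangular splitting, and changing the sign of one edge of a cycle are classical in the theory of periodic Jacobi matrices \cite{Fer,vM}. Our method of attaching vertices is modelled on the transversality arguments of \cite{BFH,BBF}, which we apply to the pair $(A,X)$ instead of to $A$.

\subsection{Notation}\label{notation}

Throughout, $G$ is a sun of order $n$ and girth $m\ge4$. Its tails have $\ell_1\ge\dots\ge\ell_r\ge1$ vertices and are attached at the \emph{roots} $v_1,\dots,v_r$. The roots cut the cycle into \emph{arcs}. Two cycle vertices are \emph{antipodal} if their distance is $m/2$. For a cycle vertex $v$, let $Q_v$ consist of $v$ and its tail, if it has one, and let $z(v)$ be the vertex of $Q_v$ furthest from $v$.

The closure $\Scl(G)$ of $\cS(G)$ is a linear space, and $\Szb(G^c)$ denotes its orthogonal complement among symmetric matrices. A \emph{witness} for $G$ is a pair $(A,X)$ with $A=[a_{ij}]\in\cS(G)$ and $X\neq0$ symmetric, satisfying \eqref{ssp}. Thus $G\notin\GG$ exactly when $G$ has a witness. We put
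\[
\chi=\det(\lambda I-A),\qquad R=(\lambda I-A)^{-1},\qquad \Phi=XR=RX .
\]

For a witness, $X$ vanishes on $Q_v\times Q_v$ \cite[Corollary~3.7]{LOS}. Let $z=z(v)$. Reading the equation $(\lambda I-A)\Phi=X$ along the tail, starting at $z$, gives polynomials $g_x$ of degree $\dist(x,z)$ such that
\begin{equation}\label{tail}
\Phi_{xy}=g_xg_y\Phi_{zz}\qquad(x,y\in Q_v).
\end{equation}
Since $X_{vv}=(AX)_{vv}=0$, we also have
\begin{equation}\label{decay}
\Phi_{vv}=(A^2X)_{vv}\lambda^{-3}+O(\lambda^{-4}).
\end{equation}

A \emph{Jacobi matrix} is a matrix in $\cS(P_k)$, where $P_k$ is a path. Its eigenvalues are simple and its eigenvectors have nonzero end entries. Conversely, distinct reals and nonzero reals whose squares sum to $1$ are always the eigenvalues and the first entries of the unit eigenvectors of a Jacobi matrix. This matrix is unique up to the signs of its off-diagonal entries, and depends smoothly on the data \cite{dBG}.

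Consider an arc with vertices $0,1,\dots,d$, where $0$ and $d$ are the same vertex if $r=1$. Let $J$ be the submatrix of $A$ on the inner vertices, and let $\pi$ be the product of the $d$ edge entries. Put $\phi=\det(\lambda I-J)$, with $\phi=1$ if $d=1$, and $h=\pi/\phi$. For $d\geq2$ let $\bb=a_{01}\be_1$ and $\bc=a_{d-1,d}\be_{d-1}$. Let $\nu_1<\dots<\nu_{d-1}$ be the eigenvalues of $J$, with unit eigenvectors $y_j$, and put $p_j=y_j\trans\bb$ and $q_j=y_j\trans\bc$. From $\bb\trans(\lambda I-J)^{-1}\bc=h$ we get
\begin{equation}\label{pq}
p_jq_j=\pi/\phi'(\nu_j).
\end{equation}
By the previous paragraph, any real data satisfying \eqref{pq} with $\pi\ne0$ come from an arc, and $\pi$, $\nu_j$, $\log|p_j/q_j|$ are local coordinates for its entries.

Let $\alpha,\beta$ be the solutions of $((\lambda I-A)u)_i=0$, $0<i<d$, with $(\alpha_0,\alpha_d)=(1,0)$ and $(\beta_0,\beta_d)=(0,1)$. By Cramer's rule, $\phi\alpha_i$ (for $i<d$) and $\phi\beta_i$ (for $i>0$) are polynomials of degrees $d-1-i$ and $i-1$. Moreover, $a_{01}\beta_1=a_{d-1,d}\alpha_{d-1}=h$, and $D_i=\alpha_i\beta_i/h$ is the $i$-th diagonal entry of $(\lambda I-J)^{-1}$.

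If $r=2$, we direct both arcs from $v_1$ to $v_2$ and give their data the subscripts $1$ and $2$. The Schur complement of $\lambda I-A$ on the roots is then
\begin{equation}\label{schur}
\begin{bmatrix}F_1&-h_1-h_2\\-h_1-h_2&F_2\end{bmatrix},\qquad
F_1=\lambda-a_{v_1v_1}-\sum_k\frac{s_k}{\lambda-t_k}-\sum_j\frac{p_j^2}{\lambda-\nu_j}.
\end{equation}
Here $j$ runs over both arcs and the $t_k$ are the eigenvalues of the first tail. Any distinct $t_k$ and any $s_k>0$ can occur. The function $F_2$ is formed in the same way from the second tail and the $q_j$.

\section{Conditions for suns not to be in $\GG$}\label{sec:not}

We begin with direct constructions. The first turns a skew-symmetric matrix into a witness.

\begin{lemma}\label{twist}
Label the cycle $1,\dots,m$. Let $B\in\cS(G)$, and let $Z\neq0$ be skew-symmetric with $[B,Z]=0$. Suppose that $Z$ vanishes on every $Q_i\times Q_i$ and on one edge of the cycle, and that $Z_{x,i+1}=0$ for all $i$ and all $x\in Q_i\setminus\{i\}$. Then $G\notin\GG$.
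\end{lemma}

\begin{proof}
The equations $[B,Z]_{ii}=0$ show that $B_{i,i+1}Z_{i,i+1}$ is independent of $i$, hence zero. The equations $[B,Z]_{xi}=0$ then give $Z_{x,i\pm1}=0$ for all $x\in Q_i$.

Obtain $A$ from $B$ by changing the sign on the edge $\{1,m\}$. Let $X$ be the symmetric matrix that agrees with $Z$ on $Q_i\times Q_j$ for $i\le j$. Take $x\in Q_i$ and $y\in Q_j$. If $i=j$, every term of $[A,X]_{xy}$ vanishes. If $i<j$, then $A_{xw}X_{wy}=B_{xw}Z_{wy}$ for each $w$ equal or adjacent to $x$. Indeed, either both sides vanish, or both factors agree, or $(x,w)=(1,m)$ and both factors change sign. In the same way $X_{xw}A_{wy}=Z_{xw}B_{wy}$. Hence $(A,X)$ is a witness.
\end{proof}

\begin{corollary}\label{tadnot}
If $r=1$ and $m\ge2\ell_1+4$, then $G\notin\GG$.
\end{corollary}

\begin{proof}
Choose distinct reals $t_1,\dots,t_{\ell_1}$ and $\nu_2<\nu_4<\cdots$, the latter indexed by the even $j\le m-1$. The function
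\[
F=\lambda-\sum_k\frac1{\lambda-t_k}-\sum_{j\text{ even}}\frac1{\lambda-\nu_j}
\]
has a zero in each interval cut out by its poles. So we can choose zeros $\nu_1,\nu_3,\dots$ of $F$ with $\nu_1<\nu_2<\dots<\nu_{m-1}$. Take $\pi$ small, with $\pi/\phi'(\nu_j)<0$ for odd $j$. Then \eqref{pq} has real solutions with $p_j+q_j=0$ for odd $j$ and $p_j+q_j=1$ for even $j$. These data give $B\in\cS(G)$ such that $F$ is the Schur complement of $\lambda I-B$ on the root.

For odd $j$, the vector $y_j$, extended by zero, is an eigenvector of $B$. Since $F(\nu_j)=0$, there is a second eigenvector $u_j$ for $\nu_j$, equal to $1$ at the root. The matrices $y_ju_j\trans-u_jy_j\trans$ are independent, commute with $B$, and vanish on $Q_{v_1}\times Q_{v_1}$. There are $\lfloor m/2\rfloor\ge\ell_1+2$ of them, so a nonzero combination satisfies the remaining $\ell_1+1$ conditions of Lemma~\ref{twist}.
\end{proof}

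\begin{example}\label{equi}
Let $m=3d$ with $d\ge2$, and attach one leaf at each of three equally spaced vertices. Let $B$ be the adjacency matrix and $\omega$ a primitive cube root of unity. The $\omega$-eigenspace of the rotation of order three has an orthonormal basis of $d+1\ge3$ eigenvectors $y$ of $B$. The skew-symmetric matrices $\operatorname{Im}(yy^*)$ are independent and commute with $B$ and with the rotation. They vanish on the pendant edges, by the diagonal equations at the leaves. By rotational symmetry, Lemma~\ref{twist} imposes only two more conditions on their span. Hence $G\notin\GG$.
\end{example}

\begin{lemma}\label{anti}
If $r=2$ and the roots are antipodal, then $G\notin\GG$.
\end{lemma}

\begin{proof}
Let $m=2d$. For $i=1,2$, interlacing of zeros and poles allows us to write
\[
F_i:=\lambda\prod_{j=1}^{d-1+\ell_i}\frac{\lambda-2j}{\lambda-2j+1}
=\lambda-a_i-\sum_{j}\frac{\sigma_{ij}^2}{\lambda-2j+1},\qquad \sigma_{ij}>0 .
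\]
Realise the terms with $j\ge d$ by the tail at $v_i$. Give both arcs the eigenvalues $\nu_j=2j-1$, $j<d$, with common characteristic polynomial $\phi$. For small $\pi\neq0$ there are angles with $\sigma_{1j}\sigma_{2j}\cos\psi_j\sin\psi_j=\pi/\phi'(\nu_j)$. Use the data
\[
(p_j,q_j)=(\sigma_{1j}\cos\psi_j,\ \sigma_{2j}\sin\psi_j)
\quad\text{and}\quad
(p_j,q_j)=(\sigma_{1j}\sin\psi_j,\ -\sigma_{2j}\cos\psi_j)
\]
on the two arcs, with edge products $\pi$ and $-\pi$. Then \eqref{schur} is $\operatorname{diag}(F_1,F_2)$.

Each $\theta\in\{0,2,\dots,2d\}$ therefore has eigenvectors $y_\theta$ and $u_\theta$ that vanish on $Q_{v_2}$ and $Q_{v_1}$, and equal $\alpha(\theta)$ and $\beta(\theta)$ on each arc, respectively. Choose $c_\theta$, not all zero, with $\sum c_\theta\theta^k=0$ for $k<d$, and put
\[
X=\sum_\theta c_\theta\phi(\theta)^2(y_\theta u_\theta\trans+u_\theta y_\theta\trans).
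\]
Then $X\ne0$, and $X$ commutes with $A$ and vanishes on each $Q_{v_i}\times Q_{v_i}$. It also vanishes on the vertices and edges of the arcs, since $\phi^2\alpha_i\beta_j$ is a polynomial of degree less than $d$ for $|i-j|\le1$.
\end{proof}

\begin{example}\label{four}
Let $m=r=4$ and label the cycle $1,2,3,4$. Put $1$ on the cycle edges, and on each $Q_i$ put a Jacobi matrix having $0$ and $1$ among its eigenvalues. Let $w_{i,\theta}$, $\theta\in\{0,1\}$, be its eigenvectors, scaled to equal $1$ at the root and extended by zero. Then $y_\theta=w_{1,\theta}-w_{3,\theta}$ and $u_\theta=w_{2,\theta}-w_{4,\theta}$ are $\theta$-eigenvectors of $A$. The matrix $X=\sum_\theta(-1)^\theta(y_\theta u_\theta\trans+u_\theta y_\theta\trans)$ completes a witness, so $G\notin\GG$.
\end{example}

To prove that \eqref{dom} is necessary, we start from a sun with two leaves and let its tails grow. This requires witnesses that survive perturbation.

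\begin{definition}
A witness $(A,X)$ is \emph{robust} if
\begin{itemize}
\item[(R1)] the map $(B,Y)\mapsto[B,X]+[A,Y]$ takes $\Scl(G)\times\Szb(G^c)$ onto the skew-symmetric matrices;
\item[(R2)] $(A^2X)_{vv}>0$ and $(A^{\dist(v,w)})_{vw}\neq0$ for all cycle vertices $v,w$.
\end{itemize}
Let $v$ be a cycle vertex and $z=z(v)$. A real number is \emph{available at $v$} if it is a simple root of the polynomial $N_v=\chi\Phi_{zz}$ and no eigenvector of $A$ for this number vanishes at $z$. To \emph{extend $G$ at $v$} is to attach a new leaf to $z$.
\end{definition}

\begin{lemma}\label{grow}
Let $(A,X)$ be a robust witness for $G$.
\begin{enumerate}
\item If $k\ge1$ numbers are available at $v$, then the extension of $G$ at $v$ has a robust witness with at least $k-1$ numbers available at $v$.
\item The extension of $G$ at two distinct cycle vertices $v,v'$ has a robust witness.
\end{enumerate}
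\end{lemma}

\begin{proof}
Write $z=z(v)$ and $z'=z(v')$. Let $(A',X')$ vary near $(A,X)$ in $\cS(G)\times\Szb(G^c)$.

(1) With $x_z=0$, put
\[
\hat A=\begin{bmatrix}A'&\eps\be_z\\ \eps\be_z\trans&t\end{bmatrix},\qquad
\hat X=\begin{bmatrix}X'&\eps x\\ \eps x\trans&0\end{bmatrix}.
\]
After the last column is divided by $-\eps$, the equation $[\hat A,\hat X]=0$ reads
\begin{equation}\label{one}
[A',X']+\eps^2(\be_zx\trans-x\be_z\trans)=0,\qquad (tI-A')x+X'\be_z=0 .
\end{equation}
Let $M(t)$ be $tI-A$ with column $z$ replaced by $X\be_z$. Then $\det M=N_v$, and at $(A',X')=(A,X)$ the second equation is $M(t)(x+\be_z)=0$.

Let $t_0$ be available. A nonzero kernel vector of $M(t_0)$ has nonzero $z$-entry, since otherwise it is an eigenvector of $A$ vanishing at $z$. So there is a solution $(x_0,t_0)$. Suppose that $(t_0I-A)\dot x+\dot t\,x_0=0$ with $\dot x_z=0$. If $\dot t=1$, then
\[
M(t)\big(x_0+\be_z+(t-t_0)\dot x\big)=O((t-t_0)^2),
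\]
and $t_0$ is a multiple root of $N_v$. Hence $\dot t=0$, and then $\dot x=0$ by availability.

Together with (R1), this shows that the derivative of \eqref{one} in $(A',X',x,t)$ is onto at $\eps=0$. The implicit function theorem gives solutions for small $\eps\ne0$ at which the derivative is still onto. They are witnesses satisfying (R1), and (R2) holds by continuity.

By \eqref{tail}, the new polynomial is $\hat N_v=\eps^2(\lambda-t)^{-2}\hat\chi\hat\Phi_{zz}$. As $\eps\to0$ we have $\hat\chi\hat\Phi_{zz}\to(\lambda-t_0)N_v$, so $\eps^{-2}\hat N_v\to N_v/(\lambda-t_0)$. Thus the other available numbers move to simple real roots of $\hat N_v$. An eigenvector of $\hat A$ vanishing at the new leaf also vanishes at $z$. By compactness, no such eigenvector belongs to one of these roots when $\eps$ is small.

(2) With $x_z=x'_{z'}=0$, put
\[
\hat A=\begin{bmatrix}A'&\eps\be_z&\eps\sigma\be_{z'}\\ \eps\be_z\trans&t&0\\ \eps\sigma\be_{z'}\trans&0&t'\end{bmatrix},\qquad
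\hat X=\begin{bmatrix}X'&\eps x&\eps x'\\ \eps x\trans&0&\zeta\\ \eps x'^{\top}&\zeta&0\end{bmatrix}.
\]
Now $[\hat A,\hat X]=0$ becomes
\begin{gather*}
[A',X']+O(\eps^2)=0,\qquad (t-t')\zeta+O(\eps^2)=0,\\
(tI-A')x+X'\be_z=\sigma\zeta\be_{z'},\qquad (t'I-A')x'+\sigma X'\be_{z'}=\zeta\be_z ,
\end{gather*}
where the error terms are $\eps^2$ times polynomials. By (R2), \eqref{tail} and \eqref{decay}, we can fix a large $t$ with $\Phi_{zz}(t)>0$, $\Phi_{z'z'}(t)>0$ and $\rho=R_{zz'}(t)\ne0$.

Set $\eps=0$, $t'=t$ and $(A',X')=(A,X)$. The last two equations determine $x$ and $x'$, and the constraints $x_z=x'_{z'}=0$ become
\[
\sigma\zeta\rho=\Phi_{zz}(t),\qquad \zeta\rho=\sigma\Phi_{z'z'}(t).
\]
These have a solution with $\sigma>0$ and $\zeta\neq0$, at which their Jacobian is $2\zeta\rho^2\ne0$. The derivative of the whole system is block triangular in the variables $(A',X')$, $t'$ and $(x,x',\sigma,\zeta)$, with surjective diagonal blocks. We conclude as in (1).
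\end{proof}

The next lemma supplies the starting point.

\begin{lemma}\label{seed}
Let $r=2$ and $\ell_1=\ell_2=1$, and let the arcs have lengths $d_1\ge1$ and $d_2\ge3$. Then $G$ has a robust witness with $m-3$ numbers available at each root, and at least one number available at each inner vertex of the second arc other than its midpoint.
\end{lemma}

\begin{proof}
Write $\phi=\phi_1\phi_2$ and $h=h_1+h_2$. As local coordinates on $\cS(G)$ we use $\pi_1,\pi_2$, the $\nu_j$, the numbers $\kappa_j=\log|p_j/q_j|$, and the parameters $a_i,s_i,t_i$ of the root $v_i$ and its leaf. By \eqref{schur}, with the upper sign for $i=1$,
\begin{gather*}
F_i=\lambda-a_i-\frac{s_i}{\lambda-t_i}-\sum_j\frac{|p_jq_j|\exp(\pm\kappa_j)}{\lambda-\nu_j},\\
\chi=(\lambda-t_1)(\lambda-t_2)\,\phi\,(F_1F_2-h^2).
\end{gather*}

\smallskip\noindent\textbf{Phase 1: reduction to two equations.}
Let $a_i=0$, $s_i=1$, $t_i=t$ and $\kappa_j=0$, and suppose that $(\lambda-t)\phi$ has simple roots. Then $F_1=F_2=F$, and the monic polynomial $\Theta=(\lambda-t)\phi F$ has $m$ simple real roots $\theta$, none of them a pole of $F$. Suppose also that $h_1\pm h_2\ne0$ at these roots, so that $\chi(\theta)\ne0$. Define $\eta=(h_1+h_2)/(h_1-h_2)$ and
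\[
c_\theta=\frac{\eta(\theta)\phi(\theta)}{\Theta'(\theta)}=\frac{\eta(\theta)}{(\theta-t)F'(\theta)},\qquad
f=\sum_\theta\frac{c_\theta}{\lambda-\theta},\qquad
X=\sum_\theta c_\theta(A-\theta I)^{-1}.
\]
With $c_\theta$ and $\theta$ held fixed, $X$ is the gradient at $A$ of $\cE=\sum c_\theta\log|\chi(\theta)|$. On $\cS(G)$,
\begin{equation}\label{energy}
\cE=\sum_\theta c_\theta\log\big|(\theta-t_1)(\theta-t_2)\phi(\theta)h(\theta)^2\big|
+\sum_\theta c_\theta\log\Big|1-\frac{F_1F_2}{h^2}(\theta)\Big| .
\end{equation}
The second sum vanishes to second order at $A$. The derivatives of the first sum with respect to $\nu_j$, $\log|\pi_e|$ and $t_i$ are
\[
\pm\sum_\theta\frac{c_\theta}{\eta(\theta)(\theta-\nu_j)},\qquad
\sum_\theta c_\theta\Big(1\pm\frac1{\eta(\theta)}\Big),\qquad f(t).
\]
Now $\sum_\theta P(\theta)/\Theta'(\theta)=0$ for every polynomial $P$ of degree at most $m-2$. Taking $P=\phi/(\lambda-\nu_j)$ and $P=\phi$, we obtain, for all $\delta A\in\Scl(G)$,
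\begin{equation}\label{grad}
\tr(X\,\delta A)=E_1\,\delta\log|\pi_1\pi_2|+E_2\,\delta(t_1+t_2),
\end{equation}
where $E_1=\sum c_\theta$ and $E_2=f(t)$. So $(A,X)$ satisfies \eqref{ssp} if $E_1=E_2=0$.

\smallskip\noindent\textbf{Phase 2: solving the equations.}
Fix the first arc with $\pi_1=1$, and take $t$ smaller than all roots of $\phi_1$. Let $F_0$ be $F$ without the terms of the second arc. By \eqref{pq}, both $F_0+h_1$ and $F_0-h_1$ have positive derivative on $(-\infty,t)$, where they run from $-\infty$ to $\infty$. Let $\mu_1<\mu_0<\mu_2$ be the points of this interval at which $F_0$ equals $-|h_1|$, $0$ and $|h_1|$.

For the second arc take $\pi_2=(-1)^m\eps$ with $\eps>0$ small, and
\[
\nu_1=\mu_1+\eps\xi_1,\qquad \nu_2=\mu_2+\eps\xi_2 .
\]
Fix its other eigenvalues $\nu_3<\nu_4<\cdots$, if any, to the right of all zeros and poles of $F_0$, with $F_0(\nu_j)>|h_1(\nu_j)|$. With $k_j=1/|\phi_2'(\nu_j)|$ and $\varsigma_j=(-1)^{d_1-1+j}$,
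\[
F=F_0-\eps\sum_j\frac{k_j}{\lambda-\nu_j},\qquad h_2=\eps\sum_j\frac{\varsigma_jk_j}{\lambda-\nu_j}.
\]
The signs have been chosen so that $h_1=\varsigma_jF_0$ at $\mu_j$ for $j=1,2$.

The zeros of $F$ are analytic in $(\eps,\xi_1,\xi_2)$ near $\eps=0$. Of these, $d_1+1$ tend to the zeros of $F_0$, and at them $\eta\to1$. The others are
\[
\theta_j=\nu_j+\eps k_j/F_0(\nu_j)+O(\eps^2).
\]
They satisfy $\eps F'(\theta_j)\to F_0(\nu_j)^2/k_j$, and the equation $F(\theta_j)=0$ gives
\[
h_2(\theta_j)=\varsigma_jF_0(\theta_j)+\eps\sum_{i\ne j}\frac{(\varsigma_i-\varsigma_j)k_i}{\theta_j-\nu_i}.
\]
For $j\ge3$ it follows that $\eta(\theta_j)$ has a finite negative limit, so $c_{\theta_j}$ is negative and $O(\eps)$. For $j=1,2$ we get $h(\theta_j)\to2h_1(\mu_j)\neq0$ and
\[
(h_1-h_2)(\theta_j)=\eps(u_j\xi_j+u_j')+O(\eps^2),
\]
where $u_j=(h_1-\varsigma_jF_0)'(\mu_j)\ne0$ and $u_j'$ are constants.

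Thus, where $u_j\xi_j+u_j'\neq0$ for $j=1,2$, all $c_\theta$ extend analytically to $\eps=0$. The limit of $f$ is
\[
f_0=\frac1{(\lambda-t)F_0}+\frac{\gamma_1}{\lambda-\mu_1}+\frac{\gamma_2}{\lambda-\mu_2},
\]
where $\gamma_j$ is a nonzero constant divided by $u_j\xi_j+u_j'$. In the limit,
\[
E_1=\gamma_1+\gamma_2,\qquad E_2=-1+\frac{\gamma_1}{t-\mu_1}+\frac{\gamma_2}{t-\mu_2}.
\]
The linear system $E_1=E_2=0$ is nonsingular. Its solution has $\gamma_1<0<\gamma_2$ and gives
\begin{equation}\label{fzero}
f_0=\frac1{(\lambda-t)F_0}+\frac{C}{(\lambda-\mu_1)(\lambda-\mu_2)},\qquad C=(t-\mu_1)(t-\mu_2)>0 .
\end{equation}
By the implicit function theorem, for small $\eps>0$ we can solve $E_1=E_2=0$ with
\begin{equation}\label{jac}
\det\frac{\partial(E_1,E_2)}{\partial(\xi_1,\xi_2)}\ne0 .
\end{equation}

\smallskip\noindent\textbf{Phase 3: available numbers and (R2).}
The number $f_\infty=\lim_{\lambda\to\infty}\lambda^2f$ tends to $1+C$ as $\eps\to0$. So the polynomial $\Theta f$ has degree $m-2$. Listed by increasing $\theta$, the $c_\theta$ have signs $-,-,+,\dots,+$, followed by $d_2-3$ minus signs. Hence at least $m-3$ of the intervals between consecutive poles contain an odd number of zeros of $f$. It follows that all $m-2$ zeros are real and simple.

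The resolvent identity gives $\Phi=fR-\sum c_\theta R(\theta)/(\lambda-\theta)$. By \eqref{schur}, $R_{vv}(\theta)=0$ at a root $v$. At an inner vertex $w$ of arc $e$ we have
\[
R_{ww}(\theta)=\Big(D_w-\frac{2\alpha_w\beta_w}{h}\Big)(\theta)=\mp\frac{D_w(\theta)}{\eta(\theta)},
\]
with the upper sign for $e=1$. Since $D_w\phi$ is a polynomial of degree less than $m$,
\begin{equation}\label{diag}
\Phi_{vv}=fR_{vv},\qquad \Phi_{ww}=fR_{ww}\pm D_w\phi/\Theta .
\end{equation}
By \eqref{decay}, the entries of $A^2X$ in (R2) equal $f_\infty$ or $f_\infty\pm1$, so they are positive. In particular $X\neq0$. The second half of (R2) could fail only by cancellation between two halves of an even cycle, and this is excluded by $\pi_1\pi_2>0$.

At a root $v$ we have $\chi R_{vv}=(\lambda-t)\Theta$, so $N_v=\Theta f/(\lambda-t)$ has $m-3$ simple real roots. An eigenvector vanishing at $z(v)$ vanishes on $Q_v$. Its eigenvalue is then a root of $\Theta$, the characteristic polynomial of $A$ with $Q_v$ deleted. This is impossible, as $\chi(\theta)\neq0$. So all $m-3$ roots are available, and $A$ has simple eigenvalues.

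Now let $w$ be an inner vertex of the second arc other than its midpoint. As $\eps\to0$, the two end entries of this arc tend to $0$, and its inner block tends to a Jacobi matrix $J_0$ with lowest eigenvalues $\mu_1,\mu_2$. The other eigenvalues of $A$ tend to the roots of $(\lambda-t)^2\phi_1(F_0^2-h_1^2)$, none of which lies in $(\mu_1,\mu_2)$. By \eqref{fzero} and \eqref{diag}, near each compact part of this interval $\Phi_{ww}$ converges uniformly to
\[
\frac{C}{(\lambda-\mu_1)(\lambda-\mu_2)}\,\big((\lambda I-J_0)^{-1}\big)_{ww}.
\]
Since $\kappa_j=0$, the matrix $J_0$ equals its mirror image up to signs. Normalise its off-diagonal entries to be negative. Its first eigenvector then has constant sign. Its second changes sign once, so by symmetry it can vanish only at the midpoint. Thus $((\lambda I-J_0)^{-1})_{ww}$ has poles at $\mu_1$ and $\mu_2$ and a simple zero between them. For small $\eps$ this gives a simple real zero of $\Phi_{ww}$ that is not an eigenvalue of $A$, hence an available number.

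\smallskip\noindent\textbf{Phase 4: (R1).}
Let $K$ be skew-symmetric and orthogonal to the image of the map in (R1). This means that $\dot A=[K,A]$ lies in $\Scl(G)$ and that $[K,X]$ is orthogonal to $\Scl(G)$. A dot will denote differentiation in the direction $\dot A$. We have $\dot\chi=0$, and $[K,X]$ is the derivative of the gradient of $\cE$. So $\dot A$ is in the kernel of the Hessian of $\cE|_{\cS(G)}$ at its critical point $A$.

Put $\delta A=\dot A$ in \eqref{grad} and differentiate with respect to $\xi_1$ and $\xi_2$. On the left, the variation of $A$ contributes a value of the Hessian on $\dot A$, which is zero. The variations of $c_\theta$ and $\theta$ contribute $\tr(S[K,A])$ with $S$ a function of $A$, which is also zero. By \eqref{jac}, both $\pi_1\pi_2$ and $t_1+t_2$ have zero derivative along $\dot A$.

Consequently $\dot\phi/\phi=-\dot h_1/h_1-\dot h_2/h_2$, and at every $\theta$,
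\[
0=\frac{\dot\chi}{\chi}=\frac{\dot\phi}{\phi}+\frac{2\dot h}{h}=\frac1\eta\Big(\frac{\dot h_1}{h_1}-\frac{\dot h_2}{h_2}\Big).
\]
The bracket is a polynomial of degree at most $m-2$ divided by $\phi$. Having $m$ zeros, it vanishes identically. Hence $\dot\nu_j=0$ for all $j$ and $\dot\pi_1=\dot\pi_2=0$. Now $\dot\chi=0$ gives $\dot F_2=-\dot F_1$.

Let $\delta$ be a variation that changes the $\kappa_j$ arbitrarily, changes $(a_1,s_1,t_1)$ and $(a_2,s_2,t_2)$ by opposite amounts, and fixes the other coordinates. Then $\delta F_2=-\delta F_1$. Evaluating the Hessian of \eqref{energy} on $\dot A$ and $\delta$ gives
\[
f'(t)\,\dot t_1\,\delta t_1+\sum_\theta\frac{c_\theta}{h(\theta)^2}\,\dot F_1(\theta)\,\delta F_1(\theta)=0 .
\]
When $\delta t_1=0$, the function $\delta F_1$ ranges over the $m$-dimensional space $V$ spanned by $1$, $(\lambda-t)^{-1}$ and the $(\lambda-\nu_j)^{-1}$. A nonzero member of $V$ has fewer than $m$ zeros, so $\delta F_1$ takes arbitrary values at the points $\theta$. Hence $\dot F_1(\theta)=0$ for all $\theta$.

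Since $f'(t)\ne0$, we next get $\dot t_1=0$. So $\dot F_1\in V$, and therefore $\dot F_1=\dot F_2=0$. All coordinates now have zero derivative, that is, $[K,A]=0$. As $A$ has simple eigenvalues, $K$ is a polynomial in $A$. It is thus symmetric as well as skew-symmetric, and $K=0$.
\end{proof}

\begin{theorem}\label{necessary}
If $r\ge2$ and $\ell_1\le\ell_2+\dots+\ell_r+m-3$, then $G\notin\GG$.
\end{theorem}

\begin{proof}
We may exclude the graphs of Lemma~\ref{anti} and of Examples~\ref{equi} and~\ref{four}.

Suppose first that $r$ is odd and all $\ell_i=1$. Choose three roots that are not equally spaced. Of the three paths into which they cut the cycle, two have different lengths. Let $w$ be their common end. Their union has length at least three, and $w$ is not its midpoint. Apply Lemma~\ref{seed} to the other two chosen roots, extend at $w$ by Lemma~\ref{grow}(1), and add the remaining leaves in pairs by Lemma~\ref{grow}(2).

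In all other cases let $L=\sum\ell_i$. Put $k=2\ell_1-L$ if this is nonnegative, and otherwise let $k\in\{0,1\}$ have the parity of $L$. Then $k\le m-3$. The numbers $\ell_1-k,\ell_2,\dots,\ell_r$ are positive, their sum is even, and none exceeds half of the sum. They are therefore the degrees of a loopless multigraph on the roots.

If $m\ge5$, take an edge of this multigraph at $v_1$. If $m=4$, some root is not antipodal to any other root, and we take an edge at that root. In both cases Lemma~\ref{seed} applies to the ends of the edge, and gives at least $k$ available numbers at $v_1$. (For $m=4$ we have $k\le1$, and every cycle vertex has an available number.) Extend $k$ times at $v_1$ by Lemma~\ref{grow}(1). Then apply Lemma~\ref{grow}(2) once for each remaining edge. The result is a witness for $G$.
\end{proof}

\section{Local properties of witnesses}\label{sec:local}

In this section $(A,X)$ is a witness for a sun with $r\ge2$. Let $X_\mu$ be the product of $X$ with the projection onto the $\mu$-eigenspace of $A$, and let $\Lambda=\{\mu:X_\mu\ne0\}$. Then $\Lambda\neq\emptyset$ and
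\[
\Phi=\sum_{\mu\in\Lambda}\frac{X_\mu}{\lambda-\mu}.
\]

\begin{definition}
A root $v$ is \emph{silent} if $\Phi_{vv}$ is identically zero. By \eqref{tail}, $\Phi$ then vanishes on $Q_v\times Q_v$.
\end{definition}

A long tail forces its root to be silent, and one silent root makes $\Lambda$ small. Let $H_{ij}$ be the $(z(v_i),z(v_j))$-entry of $\adj(\lambda I-A)$.

\begin{lemma}\label{count}
Let $i\neq j$.
\begin{enumerate}
\item If $|\Lambda|\le2\ell_i+2$, then $v_i$ is silent.
\item If $v_i$ is silent and $H_{ij}\ne0$, then $|\Lambda|\le n-1-\ell_i-\ell_j-\dist(v_i,v_j)$.
\item If $v_i$ and $v_j$ are not antipodal, then $H_{ij}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=z(v_i)$. By \eqref{tail} and \eqref{decay}, $\Phi_{zz}=O(\lambda^{-2\ell_i-3})$. A nonzero rational function with this decay has at least $2\ell_i+3$ poles, counted with multiplicity. This proves (1).

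Let $v_i$ be silent and $\mu\in\Lambda$. If $\mu$ is a multiple eigenvalue, then $\adj(\mu I-A)=0$. If it is simple, with eigenvector $y$, then $X_\mu$ and $\adj(\mu I-A)$ are nonzero multiples of $yy\trans$, and silence gives $y_z=0$. In both cases $H_{ij}(\mu)=0$.

The expansion $\adj(\lambda I-A)=\chi\sum_kA^k\lambda^{-k-1}$ shows that $\deg H_{ij}\le n-1-\dist(z,z(v_j))$, with equality if the shortest path is unique. This proves (2) and (3).
\end{proof}

On each arc, the entries of $\Phi$ on vertices and edges depend on only three functions.

\begin{lemma}\label{arc}
For each arc $e$, with vertices $0,\dots,d$, there is a rational function $\xi_e$ such that
\begin{equation}\label{form}
\Phi_{ij}=\Phi_{00}\alpha_i\alpha_j+\Phi_{dd}\beta_i\beta_j+\frac{\xi_e}{h}(\alpha_i\beta_j+\beta_i\alpha_j)
\qquad(|i-j|\le1).
\end{equation}
If the arcs $e$ and $e'$ meet at the root $v$, then
\begin{equation}\label{vertex}
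F_v\Phi_{vv}=\xi_e+\xi_{e'}
\end{equation}
for a rational function $F_v=\lambda+O(1)$.
\end{lemma}

\begin{proof}
There is a unique combination $\Psi$ of $\alpha\alpha\trans$, $\beta\beta\trans$ and $\alpha\beta\trans+\beta\alpha\trans$ that agrees with $\Phi$ on $\{0,1\}^2$. Suppose that they agree on $\{i-1,i\}^2$, where $0<i<d$. Row $i$ of $(\lambda I-A)\Phi=X$ vanishes in columns $i-1$, $i$ and $i+1$. These three equations determine $\Phi_{i+1,i-1}$, $\Phi_{i+1,i}$ and $\Phi_{i+1,i+1}$ in turn, and $\Psi$ satisfies the same equations. By induction $\Phi$ and $\Psi$ agree on all vertices and edges of the arc. The entries $(0,0)$ and $(d,d)$ identify the first two coefficients, which proves \eqref{form}.

In particular $a_{01}\Phi_{10}=a_{01}\alpha_1\Phi_{00}+\xi_e$, with $\alpha_1=O(\lambda^{-1})$, and similarly at the other end. Substituting these relations and \eqref{tail} into $((\lambda I-A)\Phi)_{vv}=0$ gives \eqref{vertex}.
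\end{proof}

\begin{lemma}\label{finish}
If $r\in\{2,3\}$ and all roots are silent, then $\xi_e\neq0$ for some arc $e$.
\end{lemma}

\begin{proof}
Otherwise $\Phi$ vanishes on the diagonal and on all edges. So does $Y=X_\mu$ for $\mu\in\Lambda$, and $(A-\mu I)Y=0$. Let $v$ be a root, with neighbours $1,2,3$. As in the odd cycle rule of \cite[Lemma~3.8]{LOS}, the equations $\sum_{i=1}^3a_{vi}Y_{ij}=0$, $j=1,2,3$, form a system in $Y_{12},Y_{13},Y_{23}$ with determinant $\pm2a_{v1}a_{v2}a_{v3}\neq0$. Thus $Y$ vanishes on $\{v,1,2,3\}^2$.

By $(A-\mu I)Y=0$, the rows of $Y$ on the two arcs at $v$ are combinations of the rows $v,1,2,3$, and the same holds for columns. So $Y_{xy}=0$ whenever $x$ and $y$ lie on these arcs. As $r\le3$, this covers every pair of cycle vertices. Finally, the rows and columns on the tails are combinations of those on the cycle. Hence $Y=0$, a contradiction.
\end{proof}

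\section{Unicyclic graphs and cacti}\label{sec:main}

We first settle tadpoles. The argument is uniform in the girth, so it includes the cases of girth four and five from \cite{KO}.

\begin{lemma}\label{tadyes}
If $r=1$ and $m\le2\ell_1+3$, then $G\in\GG$.
\end{lemma}

\begin{proof}
Suppose that $(A,X)$ is a witness. Order the vertices as the inner vertices of the arc, the root, and the tail. With $\bs=\bb+\bc$,
\[
A=\begin{bmatrix}J&\bs&0\\ \bs\trans&a&\bt\trans\\0&\bt&T\end{bmatrix},\qquad
X=\begin{bmatrix}Y&x&W\\x\trans&0&0\\W\trans&0&0\end{bmatrix},
\]
where $T$ is a Jacobi matrix and $\bt$ is a nonzero multiple of $\be_1$. The equation $[A,X]=0$ gives
\begin{gather}
[J,Y]=x\bs\trans-\bs x\trans,\qquad Jx=Y\bs+ax+W\bt,\label{t1}\\
JW-WT=x\bt\trans,\qquad \bs\trans W=0.\label{t2}
\end{gather}
Write $Y=U+U\trans$ with $U$ strictly upper triangular. Since $U$ vanishes on the superdiagonal and $x_1=x_{m-1}=0$, the first equation splits into
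\[
[J,U]=x\bc\trans-\bb x\trans,\qquad [J,U\trans]=x\bb\trans-\bc x\trans .
\]
Multiplying by $y_j\trans$ and $y_j$ gives $(q_j-p_j)\,y_j\trans x=0$. So $p_j=q_j$ on the set $S=\{j:y_j\trans x\ne0\}$. The right side of \eqref{pq} alternates in sign, and hence $|S|\le\lfloor m/2\rfloor\le\ell_1+1$.

We claim that $y_j\trans W=0$ for $j\notin S$. For such $j$,
\[
(J-\nu_jI)Uy_j=q_jx,\qquad (J-\nu_jI)U\trans y_j=p_jx,
\]
so $p_jUy_j-q_jU\trans y_j=\kappa y_j$ for some $\kappa$. Multiply by $\bb\trans$ and by $\bc\trans$, using $U\bb=U\trans\bc=0$. This gives $\bb\trans Uy_j=\kappa=-\bc\trans U\trans y_j$, that is, $\bs\trans Yy_j=0$. Then \eqref{t1} gives $y_j\trans W\bt=0$, and \eqref{t2} gives $TW\trans y_j=\nu_jW\trans y_j$. No eigenvector of $T$ is orthogonal to $\bt$, which proves the claim.

Put $\gamma=\sum_{j\in S}p_j(y_j\trans x)/(\lambda-\nu_j)$. Let $w$ be an eigenvector of $T$ with eigenvalue $\theta$. By \eqref{t2}, $(J-\theta I)Ww=(\bt\trans w)x$ with $\bt\trans w\neq0$. So $\theta\neq\nu_j$ for $j\in S$, and by the claim
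\[
0=\bs\trans Ww=-2(\bt\trans w)\gamma(\theta).
\]
Thus $\gamma$ has $\ell_1$ distinct zeros and at most $\ell_1+1$ simple poles. Also $\gamma=O(\lambda^{-2})$, because $\bb\trans x=0$. This forces $\gamma=0$, so $S=\emptyset$, $x=0$ and $W=0$. Finally $[J,Y]=0$, and $Y=0$ because paths are in $\GG$. This contradicts $X\neq0$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a sun of girth $m\ge4$ with tails on $\ell_1\ge\dots\ge\ell_r\ge1$ vertices.
\begin{enumerate}
\item If $r=1$, then $G\in\GG$ if and only if $m\le2\ell_1+3$.
\item If $r\ge2$ and $G\in\GG$, then $\ell_1\ge\ell_2+\dots+\ell_r+m-2$.
\item If $r=2$, then $G\in\GG$ if and only if $\ell_1\ge\ell_2+m-2$ and the roots are not antipodal.
\item If $r=3$ and $\ell_3\ge m-4$, then $G\in\GG$ if and only if $\ell_1\ge\ell_2+\ell_3+m-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Corollary~\ref{tadnot} with Lemma~\ref{tadyes}, and part (2) is Theorem~\ref{necessary}. Together with Lemma~\ref{anti}, part (2) gives necessity in (3) and (4).

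For sufficiency, suppose that $(A,X)$ is a witness. Condition \eqref{dom} says that $n\le2\ell_1+2$, so $v_1$ is silent by Lemma~\ref{count}(1).

\smallskip\noindent\textbf{Two tails.}
By \eqref{vertex}, $F_{v_1}\Phi_{v_1v_1}=\xi_e+\xi_{e'}=F_{v_2}\Phi_{v_2v_2}$. Hence $v_2$ is silent and $\xi_{e'}=-\xi_e$. Let $e$ be the longer arc, with vertices $0,\dots,d$. Then $\dist(v_1,v_2)=m-d$, and Lemma~\ref{count} gives $|\Lambda|\le d-1$.

By \eqref{form},
\[
a_{01}\Phi_{01}=\xi_e,\qquad \Phi_{11}=2\alpha_1\Phi_{01}.
\]
Put $P=\prod_{\mu\in\Lambda}(\lambda-\mu)$. The entries of $P\Phi$ are polynomials of degree at most $d-2$. The function $\alpha_1=a_{01}((\lambda I-J)^{-1})_{11}$ has $d-1$ distinct poles, and $P\Phi_{01}$ must vanish at each of them. So $\Phi_{01}=0$ and $\xi_e=\xi_{e'}=0$, contradicting Lemma~\ref{finish}.

\smallskip\noindent\textbf{Three tails.}
We first check that $H_{12}\ne0$. By Lemma~\ref{count}(3) we may assume that $v_1$ and $v_2$ are antipodal. Let $\phi_{ij}$ be the polynomial $\phi$ of the arc between $v_i$ and $v_j$. Let $\tau$ and $\tilde\tau$ be the characteristic polynomials of the third tail and of this tail without its first vertex. They are coprime.

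Expanding the cofactor $H_{12}$ over the two paths between the leaves gives
\[
H_{12}=c\,\chi_0+c'\phi_{12}\tau,\qquad c,c'\neq0,
\]
where $\chi_0$ is the characteristic polynomial of the component of $G-\{v_1,v_2\}$ containing $v_3$. Expansion at $v_3$ shows that $\chi_0$ is congruent modulo $\tau$ to a nonzero multiple of $\tilde\tau\phi_{13}\phi_{23}$. If $H_{12}=0$, then $\tau$ divides $\phi_{13}\phi_{23}$, so $\ell_3\le m/2-2$. This is impossible, since $\ell_3\ge\max\{1,m-4\}$.

Lemma~\ref{count}(2) now gives
\[
|\Lambda|\le m-2+\ell_3\le2\ell_3+2\le2\ell_2+2,
\]
so all three roots are silent. By \eqref{vertex}, any two of the three functions $\xi_e$ have sum zero. Hence all three vanish, contradicting Lemma~\ref{finish}.
\end{proof}

Combining Theorem~\ref{main} and Example~\ref{four} with the known results listed in the introduction gives the following extension of the characterisation of trees.

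\begin{corollary}\label{cacti}
Let $G$ be a cactus that has at most two leaves or no cycle longer than four. Then $G\in\GG$ if and only if $G$ is one of the following:
\begin{enumerate}
\item a tree with at most three leaves;
\item a sun of girth three;
\item a tadpole of girth $m\geq4$ with $m\le2\ell_1+3$;
\item a sun of girth $m\ge4$ with two tails, whose roots are not antipodal, and with $\ell_1\ge\ell_2+m-2$;
\item a sun of girth four with three tails and $\ell_1\ge\ell_2+\ell_3+2$.
\end{enumerate}
\end{corollary}

\section{Further examples}\label{sec:further}

\begin{example}
Among tadpoles of girth six or seven, only those with $\ell_1=1$ lie outside $\GG$. For every girth, all but finitely many tadpoles are in $\GG$.
\end{example}

\begin{example}
Attach tails to two adjacent vertices of a $4$-cycle. For lengths $(1,1)$ we obtain the graph $G_{98}$, shown in \cite{LOS} to lie outside $\GG$. Along the sequence of lengths $(2,1)$, $(3,1)$, $(3,2)$, $(4,2)$, $(4,3),\dots$, each graph arises from the previous one by adding a vertex, and the graphs are alternately outside and inside $\GG$. Lemma~\ref{anti} similarly extends the example $G_{99}$ of \cite{LOS} to all even girths and all tail lengths.
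\end{example}

\begin{example}
Suppose that $r\ge6$, or that $r=5$ and $m\ge6$. Then the cycle contains two disjoint paths of length at least two whose ends are roots. Let $W_i$ consist of the inner vertices of the $i$-th path and all tails attached to that path. No edge joins $W_1$ to $W_2$, and no vertex outside $W_i$ has exactly one neighbour in $W_i$. This is a barbell partition, so $G\notin\GG$ by \cite[Lemma~2.5]{LOS}.
\end{example}

Our results stop short of a characterisation of all unicyclic graphs in $\GG$. The undecided graphs are suns of girth $m\ge5$ that satisfy \eqref{dom} and have three tails with $\ell_3<m-4$, or four tails, or five tails with $m=5$. In each of them the longest tail has at least $n/2-1$ vertices, so its root is silent for every witness.

\end{document}
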